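\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}{Conjecture}

\def\ad{\mathbb A^\infty}\def\CC{\mathbb C}\def\FF{\mathbb F}
\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cG{\mathcal G}
\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\cO{\mathcal O}\def\cS{\mathcal S}\def\cT{\mathcal T}\def\cY{\mathcal Y}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fm{\mathfrak m}
\def\fp{\mathfrak p}\def\fq{\mathfrak q}\def\fz{\mathfrak z}
\def\Mbar{\overline M}\def\Tbar{\overline T}\def\Mt{\widetilde M}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Der}{Der}

\title{The congruence relation at the generic point}
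\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ultel proved the Eichler--Shimura congruence relation, as an identity of correspondences at almost all primes, for Hodge type Shimura varieties of inner forms of split groups, under a hypothesis $(NVC)$. We give a short proof of his theorem. It needs no $CM$-lifts of ordinary points, no deformation theory and no reciprocity law. One $CM$-point on each component is enough, because the going-down theorem carries what it tells us to the generic point. In an independent last section we verify $(NVC)$ for all these varieties by a tangent space computation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(G,X)$ be a Shimura datum with reflex field $E$, and let $K\subset G(\ad)$ be compact and open. The complex variety
$$G(\QQ)\backslash(X\times G(\ad)/K)$$
has a canonical model $M$ over $E$. For almost all $p$ we have $K=K^pK_p$ with $K_p$ hyperspecial. For primes $\fp|p$ of $E$, Blasius and Rogawski \cite{BR} define a polynomial $H_\fp$ with coefficients in the Hecke algebra of $(G(\QQ_p),K_p)$. One form of their prediction is the following.

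\begin{conj}[Congruence Relation]
For $\ell\neq p$ the $\ell$-adic cohomology of $M$ is unramified at $\fp$, and the geometric Frobenius at $\fp$ acts on it as a root of $H_\fp$.
\end{conj}

The classical approach passes through an identity between algebraic cycles in characteristic $p$, and this identity is our subject. There are two things to show:
\begin{itemize}
\item[(A)] the identity holds over a dense open subset of the special fiber;
\item[(B)] the reduced Hecke correspondences have no components over the complement.
\end{itemize}
Faltings and Chai \cite[chapter VII]{FC} did this for Siegel space, and Wedhorn \cite{We} for $PEL$ data which are split at $p$. Moonen \cite{Mo} treated (A) for more general $PEL$ data.

B\"ultel \cite{Bu} considered data of Hodge type for which $G$ is an inner form of a split group. His main theorem \cite[theorem 4.7]{Bu} gives the identity for almost all $p$, assuming a version of (B) called $(NVC)$. He verified that hypothesis for $GSpin(5,2)$ and for certain $6$-folds. His proof of the theorem starts from the density of the ordinary locus \cite{Bu2} and lifts every ordinary point to a $CM$-point by Noot's theorem \cite{No}. It then computes Frobenius by the reciprocity law, and establishes congruences between the Hecke translates of the lift.

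Later Li \cite{Li} treated all the groups $GSpin(n,2)$, and Lee \cite{Lee} a class of Hodge type data which includes those split at $p$. On the ordinary locus Lee also relies on canonical lifts. The cohomological statement has since been obtained in great generality by perfectoid methods, see \cite{DHKZ}.

We prove B\"ultel's theorem, theorem \ref{main} below, by working at a generic point of the special fiber. There are two observations.

First, all one has to know at that point is the position, relative to $G$, of one subspace of the Tate module, namely the kernel of reduction. At a well chosen $CM$-point this position is easily read off, and a dimension count shows that it does not change under generization (proposition \ref{generic}). This replaces both Noot's theorem and the density theorem.

Second, the only congruence one needs is that dividing by the kernel of Frobenius gives Frobenius (lemma \ref{frob}). The congruences between unipotent translates follow formally, because Frobenius is injective on points (proposition \ref{hecke}).

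Apart from textbook material, the proof uses the Satake isomorphism, Deligne's embedding into Siegel space, and the potentially good reduction of $CM$ abelian varieties.

Several ingredients are borrowed. The last step in the proof of proposition \ref{hecke} is B\"ultel's \cite[proposition 3.4]{Bu}, which we reprove; see \cite{Bo} for a version with operators. The idea of producing ordinary points from suitably chosen $CM$-points is that of \cite{Bu2}. Lemma \ref{frob} is classical, compare \cite{De2} and \cite[chapter VII]{FC}. The link between Hecke correspondences and lifts of Frobenius on the ordinary locus is known much more generally through $p$-adic Hodge theory, see \cite[section 7.4]{MY}.

Section \ref{nvcsec} is not used in the proof of the main theorem. It shows that $(NVC)$ always holds in this setting, so that B\"ultel's unconditional examples are recovered as well. In substance this fact is due to Lee, who uses the dimension theory of Newton strata and of affine Deligne--Lusztig varieties. Our argument uses Kisin's crystalline tensors and the Kodaira--Spencer map.

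\section{A Proposition on the Hecke Polynomial}
\label{heckesec}

Let $\cG$ be a split reductive group over $\ZZ_p$, with split maximal torus $T$, Borel subgroup $B=TN$, Weyl group $\Omega$ and half sum of positive roots $\rho$. Let $\mu$ be a dominant minuscule cocharacter of $T$. Let $L$ be its centralizer, and $P=LU\supset B$ the corresponding parabolic subgroup. In this section $G,P,L,\dots$ denote groups of $\QQ_p$-points. Put $K_p=\cG(\ZZ_p)$, $L_0=L\cap K_p$, $T_0=T\cap K_p$ and
$$z=\mu(p^{-1}).$$
Then $z$ is central in $L$, and $z^{-j}uz^j\to1$ as $j\to\infty$ for every $u\in U$.

We regard the Hecke algebra $\cH_p$ as the space of left $K_p$-invariant elements $\sum\phi(g)[gK_p]$ of $\QQ[G/K_p]$. The Iwasawa decomposition gives maps
$$G/K_p\longrightarrow U\backslash G/K_p=L/L_0\longrightarrow N\backslash G/K_p=T/T_0,$$
whose linear extensions we call $\cS_1$ and $\cS_2$. Up to the usual modulus factors, $\cS_2\cS_1$ is the Satake transform of $G$ on $\cH_p$, and $\cS_2$ is the Satake transform of $L$ on the left $L_0$-invariant elements. Both transforms are injective \cite{Sa}.

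The Hecke polynomial $H_p=\sum_ia_it^i\in\cH_p[t]$ corresponds under the Satake isomorphism to $\det(t-p^{\langle\rho,\mu\rangle}r_\mu)$, where $r_\mu$ is the representation of the dual group with highest weight $\mu$. As in \cite{Bu}, a cocharacter $\lambda$ is identified with the coset $\lambda(p^{-1})T_0$, on which the modulus factor is $p^{\langle\rho,\lambda\rangle}$. The weights of $r_\mu$ are the elements of $\Omega\mu$, each occurring once. So the definition reads
\begin{equation}
\label{defH}
\cS_2\cS_1(H_p)=\prod_{\lambda\in\Omega\mu}\bigl(t-p^{\langle\rho,\mu-\lambda\rangle}[\lambda(p^{-1})T_0]\bigr).
\end{equation}

\begin{prop}
\label{hecke}
Let $\Phi$ be an injective map from a set $Y$ to itself. Let $r:G/K_p\to Y$ satisfy $r(bz)=\Phi r(b)$ for all $b\in P$. Then
$$\sum_i\sum_{g\in G/K_p}a_i(g)\,[\Phi^ir(g)]=0\quad\text{in }\QQ[Y].$$
\end{prop}
\begin{proof}
Let $b\in P$ and $u\in U$. For large $j$ we have $uz^jK_p=z^jK_p$, hence
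$$\Phi^jr(bu)=r(buz^j)=r(bz^j)=\Phi^jr(b),$$
and so $r(bu)=r(b)$. As $G=PK_p$ and $U$ is normal in $P$, the map $r$ factors through $L/L_0$. The sum in question is therefore the image under $r$ of
$$\sum_iz^i\cS_1(a_i)\in\QQ[L/L_0].$$
This element is left $L_0$-invariant. It is killed by $\cS_2$, because $t-[zT_0]$ is a factor of \eqref{defH}. Hence it is zero.
\end{proof}

\section{A Proposition on Generic Points}

From now on $(G,X)$ is of Hodge type and $G$ is an inner form of a split group, so that the reflex field is $\QQ$. We assume that $K$ is neat, in the sense that $G(\QQ)$ acts freely on $X\times G(\ad)/K$. Put $d=\dim M$. We fix an integral model $\cM$, that is, a smooth separated $\ZZ$-scheme of finite type with generic fiber $M$. Write $\cM_p=\cM\otimes\ZZ_{(p)}$ and $\Mbar_p=\cM\otimes\FF_p$. Let $\Phi$ be the Frobenius morphism of $\Mbar_p$ and $\Gamma_p$ its graph.

\subsection{The Siegel embedding}

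Embed $(G,X)$ in the Siegel datum of a symplectic space $V$ of dimension $2n$. Siegel varieties carry their modular $\QQ$-structure, with $V$ as first homology. For $h\in X$ the cocharacter $\mu_h$ has weight $1$ on $V^{-1,0}$, which is the Lie algebra of the abelian variety, and weight $0$ on $V^{0,-1}$.

By \cite[1.15, 5.4]{De1}, $M$ is a closed subvariety of the Siegel variety of some level $J\supset K$. Choose an integral lattice $\Lambda\subset V$ whose completion is stable under $J$, and a principal congruence subgroup $J'\subset J$ of level at least $3$. Away from finitely many primes we have the fine moduli scheme $\cA_{J'}$ and its quotient $\cA_J$ by the finite group $J/J'$.

For each $p$ we fix an isomorphism $\CC\cong\overline\QQ_p$, and call the resulting valuation ring $\cO_\CC$. By spreading out, almost all $p$ have the following properties; for the third see \cite[IV, 9.7.7]{EGA}.
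\begin{itemize}
\item[(P1)] The lattice $\Lambda_p$ is self-dual and the level of $J'$ is prime to $p$. The closure $\cG$ of $G$ in $GL(\Lambda_p)$ is reductive, and $K=K^pK_p$ with $K_p=\cG(\ZZ_p)$.
\item[(P2)] The embedding extends to a closed immersion $\cM_p\to\cA_J\otimes\ZZ_{(p)}$.
\item[(P3)] The closure in $\cM\otimes\cO_\CC$ of each component of $M_\CC$ has irreducible special fiber.
\end{itemize}
Fix such a $p$. The group $\cG$ is quasi-split and an inner form of a split group, hence split. We use the notation of section \ref{heckesec}, with $\mu$ conjugate to the $\mu_h$. Let $V\otimes\QQ_p=V^1\oplus V^0$ be the weight decomposition for $\mu$. Note that $P$ stabilizes $V^1$.

Let $\Mt$ be the limit of the Shimura varieties of $(G,X)$ over all levels. The morphism $\Mt\to M$ is integral and surjective. From the Siegel tower $\Mt$ inherits a polarized abelian scheme $A$, with an isomorphism $\eta$ from $\Lambda\otimes\widehat\ZZ$ to its Tate module. For a geometric point $x$ and $g\in G(\QQ_p)$ there is a $p$-power quasi-isogeny $A_x\to A_{xg}$ under which $\eta_{xg}=\eta_x\circ g$. It respects the polarizations up to a power of $p$.

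\begin{lem}
\label{good}
Let $\cO\supset\ZZ_{(p)}$ be a valuation ring with algebraically closed fraction field $\cK$, and let $x\in\Mt(\cK)$. The image of $x$ in $M$ extends to an $\cO$-point of $\cM_p$ if and only if $A_x$ extends to an abelian scheme over $\cO$. If this holds for $x$, it holds for all $xg$ with $g\in G(\QQ_p)$.
\end{lem}
\begin{proof}
If $A_x$ extends, so do its polarization \cite[I.2.7]{FC} and its level $J'$ structure. The first assertion follows, because both morphisms $\cA_{J'}\to\cA_J\leftarrow\cM_p$ are finite over $\ZZ_{(p)}$. For the second, $A_{xg}$ is isomorphic to the quotient of $A_x$ by a finite subgroup, and we divide the abelian scheme by the closure of that subgroup.
\end{proof}

\subsection{The kernel of reduction}

We call $x$ \emph{good} if it satisfies the conditions of lemma \ref{good} and the residue field $k$ of $\cO$ has characteristic $p$. A good point has a reduction $\bar x\in\Mbar_p(k)$, which depends only on $xK$. Put
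$$W_x=\ker\bigl(V\otimes\QQ_p\xrightarrow{\ \eta_x\ }V_pA_x\longrightarrow V_p\bar A_x\bigr),$$
where the last Tate module is formed with $k$-valued points. Reduction is surjective on $p^j$-torsion points, since these form a finite flat scheme over $\cO$. Hence $2n-\dim W_x$ is the $p$-rank of $\bar A_x$. We have
\begin{equation}
\label{W}
\dim W_x\geq n,\qquad W_{xg}=g^{-1}W_x\quad(g\in G(\QQ_p)).
\end{equation}

\begin{lem}
\label{frob}
If $x$ is good and $W_x=V^1$, then $\overline{xz}=\Phi(\bar x)$.
\end{lem}
\begin{proof}
The $p$-rank of $\bar A_x$ is $n$, so the identity component $\bar A_x[p]^0$ has order $p^n$. It is therefore the kernel of the relative Frobenius. We have $A_{xz}=A_x/C$, where $C=\eta_x(z\Lambda_p/\Lambda_p)$ has order $p^n$. Since $z\Lambda_p=\Lambda_p+p^{-1}(\Lambda_p\cap W_x)$, every point of $C$ reduces to zero. So the closure of $C$ has special fiber $\bar A_x[p]^0$, and $A_x\to A_{xz}$ reduces to the relative Frobenius $\bar A_x\to\bar A_x^{(p)}$.

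This isogeny carries the level structure to its Frobenius twist, and pulls the twisted polarization back to $p$ times the given one. Thus $\overline{xz}$ and $\Phi(\bar x)$ agree in $\cA_J(k)$, and (P2) concludes the proof.
\end{proof}

\begin{lem}
\label{cm}
There is an $h\in X$ such that all points $y=[h,a]\in\Mt(\CC)$, $a\in G(\ad)$, are good for $\cO_\CC$ and satisfy $W_y\in G(\QQ_p)V^1$.
\end{lem}
\begin{proof}
Let $T_\infty$ be a maximal torus of $G_\RR$ through which some element of $X$ factors. By weak approximation, choose an element of $\Lie G$ which is close to a regular element of $\Lie T_\infty$ and to a regular element of $\Lie T_{\QQ_p}$. Its centralizer $T'$ is a $\QQ$-torus. Since the conjugation maps are submersive at regular elements, $T'$ is conjugate to $T_\infty$ over $\RR$ and to $T$ over $\QQ_p$. Hence some $h\in X$ factors through $T'_\RR$, and $\mu_h$ is defined over $\QQ_p$ and $G(\QQ_p)$-conjugate to $\mu$.

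Identify $H_1(A_y,\QQ)$ with $V$, so that $\eta_y=a$. Then $\End_{T'}(V)\subset\End^0(A_y)$, and $A_y$ has complex multiplication. By \cite{ST} it extends, with its endomorphisms, to an abelian scheme over the integers of a finite extension of $\QQ_p$.

Let $e\in\End_{T'}(V)\otimes\QQ_p$ be the projector onto the weight $0$ space of $\mu_h$. It kills $\Lie A_y$. A nonzero multiple of $e$ lies in $\End(A_y)\otimes\ZZ_p$. It acts on the formal group with derivative zero, hence as zero, the characteristic being $0$. Torsion points which reduce to zero are points of the formal group. Therefore $a_pW_y\subset\ker e$, and equality holds by \eqref{W}. Finally $\ker e$ is the weight $1$ space of $\mu_h$, which lies in $G(\QQ_p)V^1$.
\end{proof}

\begin{prop}
\label{generic}
Let $\xi$ be a generic point of $\Mbar_p$, and $F$ the fraction field of the discrete valuation ring $\cO_{\cM,\xi}$. There are a valuation ring $\cO$ of $\overline F$ dominating $\cO_{\cM,\xi}$, and a point $x\in\Mt(\overline F)$ above $\Spec F\to M$, such that $W_x=V^1$.
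\end{prop}
\begin{proof}
Take $h$ from lemma \ref{cm}. As $G(\QQ)$ is dense in $G(\RR)$, every component of $M_\CC$ contains a point $[h,aK]$. By (P3), one of these points reduces to a point $s$ in the closure of $\xi$. It defines a local homomorphism from the regular local ring $R=\cO_{\cM,s}$ to $\cO_\CC$. Extend this to
$$f:\overline R\longrightarrow\cO_\CC,$$
where $\overline R$ is the integral closure of $R$ in $\overline F$. Let $\fm\subset\overline R$ be the preimage of the maximal ideal. By going-down there is a prime $\fq\subset\fm$ above $\xi$. Let $\cO$ be a valuation ring of $\overline F$ dominating $\overline R_\fq$, and let $x\in\Mt(\overline F)$ be any point above $\Spec F\to M$. It is good for $\cO$.

Since $\Mt\to M$ is integral, $x$ is defined over $\overline R[1/p]$. So $y=f(x)$ is a point of $\Mt(\CC)$ above $[h,aK]$, and lemma \ref{cm} applies to it. Since $\cA_{J'}\to\cA_J$ is finite, $A_x$ extends to an abelian scheme over $\overline R$, and all its torsion points extend to sections. A section which vanishes at $\fq$ vanishes at $\fm$. Therefore
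$$W_x\subset W_y.$$
But $\dim W_x\geq n=\dim W_y$. Hence $W_x=W_y$ lies in $G(\QQ_p)V^1$, which equals $K_pV^1$ by the Iwasawa decomposition. Translating $x$ by an element of $K_p$ gives $W_x=V^1$.
\end{proof}

\subsection{Main theorem}

The groups of correspondences $C$ and $C_{rat}$ and the specialization map $\sigma$ are recalled in the appendix. For $g\in G(\QQ_p)$ let $M_g$ be the Shimura variety of level $K\cap gKg^{-1}$. Let $\iota_p(1_{K_pgK_p})$ be the push-forward of $[M_g]$ to $M\times M$ under $x\mapsto(x,xg)$. This defines the usual homomorphism $\iota_p$ from $\cH_p$ to the $\QQ$-algebra of finite correspondences of $M$. As $K$ is neat, the fiber of $\iota_p(\phi)$ over a geometric point $xK$ of the first factor is
\begin{equation}
\label{fiber}
\sum_{g\in G(\QQ_p)/K_p}\phi(g)\,[xgK].
\end{equation}
Let $\cT_p(g)$ be the closure of the image of $M_g$ in $\cM_p\times\cM_p$. Its special fiber $\Tbar_p(g)$ has pure dimension $d$.

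\begin{defn}[B\"ultel]
$M$ has $(NVC)$ if, for almost all $p$ and all $g\in G(\QQ_p)$, both projections $\Tbar_p(g)\to\Mbar_p$ are generically finite on every irreducible component.
\end{defn}

\begin{thm}[{\cite[theorem 4.7]{Bu}}]
\label{main}
Let $(G,X)$ be of Hodge type, with $G$ an inner form of a split group. Let $K$ be neat and $\cM$ an integral model of $M$. Suppose that $M$ has $(NVC)$. Then for almost all $p$:
\begin{itemize}
\item[(i)] $\iota_p$ maps $\cH_p$ into $\QQ\otimes C(\cM_p,\cM_p)$;
\item[(ii)] $\bar\iota_p=\sigma\circ\iota_p$ induces a ring homomorphism $\cH_p\to\QQ\otimes C_{rat}(\Mbar_p,\Mbar_p)$, and in this algebra $\bar\iota_p(H_p)(\Gamma_p)=0$.
\end{itemize}
\end{thm}
\begin{proof}
For (i) we must show that both projections $\cT_p(g)\to\cM_p$ are proper. In the valuative criterion it is enough to test valuation rings whose generic point maps to the dense open subset $\cT_p(g)\otimes\QQ$ \cite[II, 7.3.10]{EGA}, and we may take their fraction fields algebraically closed. The criterion then asks that $xK$ extend if and only if $xgK$ does. This is lemma \ref{good}. The map $\bar\iota_p$ is multiplicative because $\iota_p$ and $\sigma$ are.

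It remains to show that the cycle
$$Z=\sum_i(1\times\Phi^i)_*\,\bar\iota_p(a_i),$$
which represents $\bar\iota_p(H_p)(\Gamma_p)$, is zero. By $(NVC)$ each of its components dominates a component of the first factor. So let $\xi$, $\cO$ and $x$ be as in proposition \ref{generic}. It suffices to show that the fiber $Z_{\bar x}$ over the geometric generic point $\bar x\in\Mbar_p(k)$ vanishes, since distinct prime cycles above $\xi$ have nonzero fibers with disjoint supports.

We claim that the fiber of $\bar\iota_p(\phi)$ over $\bar x$ is the reduction of \eqref{fiber}. Choose a finite extension $F'/F$ over which the points in \eqref{fiber} are rational. The ring $\cO'=\cO\cap F'$ is a discrete valuation ring, flat over $\cM_p$, and these points extend to $\cO'$-points by lemma \ref{good}. Let $\cC$ be the closure of a component $C$ of $\iota_p(\phi)$. Its pull-back to $\cO'$ along the first projection is flat over $\cO'$, and the cycles of its two geometric fibers are $C_x$ and $\sigma(C)_{\bar x}$. By flatness the second is the reduction of the first \cite[1.7.2, 20.3]{Fu}. This proves the claim, and gives
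$$Z_{\bar x}=\sum_i\sum_{g\in G(\QQ_p)/K_p}a_i(g)\,[\Phi^i(\overline{xg})].$$

For $b\in P(\QQ_p)$ we have $W_{xb}=b^{-1}V^1=V^1$, so $\overline{xbz}=\Phi(\overline{xb})$ by lemma \ref{frob}. Proposition \ref{hecke}, with $Y=\Mbar_p(k)$ and $r(g)=\overline{xg}$, now gives $Z_{\bar x}=0$.
\end{proof}

\section{Canonical models with $(NVC)$}
\label{nvcsec}

\begin{thm}
\label{nvc}
Let $(G,X)$ be of Hodge type, with $G$ an inner form of a split group, and let $K$ be neat. Then $M$ has $(NVC)$.
\end{thm}

In particular theorem \ref{main} holds unconditionally for the $GSpin(5,2)$-varieties and the quaternionic $6$-folds of \cite[section 5]{Bu}.

We may shrink $K$, because for almost all $p$ this replaces $\cM_p$ and all the $\cT_p(g)$ by finite covers. So let $K\subset J'$ be sufficiently small. For almost all $p$, property (P1) holds and $\cM_p\to\cA_{J'}\otimes\ZZ_{(p)}$ is finite and unramified, as this is so over $\QQ$. In particular $\cM_p$ is Kisin's model.

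We let $\cG$ act on the dual lattice $D=\Lambda_p^\vee$, and choose tensors $s$ with stabilizer $\cG$. Write $D=D^0\oplus D^1$, where $D^i$ annihilates $V^i$. Let $\chi$ act on $D^i$ with weight $i$. It is a cocharacter of $T$, differing from $\mu$ by a central one. Thus $|\alpha(\chi)|\leq1$ for all roots $\alpha$, and $\sum_{\alpha>0}|\alpha(\chi)|=d$.

We quote the following from \cite[1.5, 2.3]{Ki} and \cite[proposition A.7]{KM}. The contravariant Dieudonn\'e crystal of the abelian scheme over $\Mbar_p$ carries Frobenius invariant tensors $s_{cris}$ with these properties:
\begin{itemize}
\item[(K1)] \'Etale locally on the $p$-adic completion of $\cM_p$, the triple formed by $H^1_{dR}$, $s_{cris}$ and the Hodge filtration is isomorphic to the constant triple $(D,s,D^0)$.
\item[(K2)] For a point of $\cM_p$ over the integers of a finite extension of $\QQ_p$, the crystalline comparison isomorphism matches the \'etale tensors $\eta(s)$ with the value of $s_{cris}$ at the reduction.
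\end{itemize}
In step 3 below we play the Kodaira--Spencer map against the horizontality of the conjugate filtration. This device is familiar from Ogus' work on $K3$ surfaces \cite{Og}.

\begin{proof}[Proof of theorem \ref{nvc}]
Let $\zeta$ be a generic point of $\Tbar_p(g)$, and $\kappa$ a separable closure of its residue field. Then $\Der(\kappa)$ has dimension $d$. The two projections give abelian varieties $A_1$ and $A_2$ over $\kappa$. We shall show that they are ordinary.

\emph{Step 1: a normal form.} The quasi-isogeny over $M_g$ extends to the normalization $\cN$ of $\cT_p(g)$ in $M_g$ \cite[I.2.7]{FC}. Closed points of $\cN\otimes\FF_p$ lift to characteristic $0$, so by (K2) it respects $s_{cris}$ at all of them. It then does so at the generic points as well. Indeed, one can evaluate the crystals on a $p$-adic lift of a smooth affine open subset of a reduced component, where a section vanishing at all $W(\overline\FF_p)$-points is zero. Homomorphisms of abelian varieties over $\bar\kappa$ descend to $\kappa$. We obtain a $p$-power quasi-isogeny $A_1\to A_2$ over $\kappa$ which respects the tensors.

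Let $R$ be a Cohen ring of $\kappa$, with a Frobenius lift $\varphi$. The module $\Der(R)$ is free of rank $d$ and reduces to $\Der(\kappa)$. Evaluating the crystals on $R$ gives two lattices $D_1,D_2$ in one $R[1/p]$-space. This space carries tensors, a horizontal Frobenius $\mathsf F$, and a connection $\nabla$ which preserves both lattices. Let $D_i'\subset D_i$ be the preimage of the Hodge filtration of $D_i/p$. Recall that $\mathsf F(D_i')$ spans $pD_i$.

As $R$ is strictly henselian, (K1) allows us to identify the space and its tensors with $(D_R[1/p],s)$, and to write
$$(D_i,D_i')=g_i\,(D_R,\chi(p)D_R),\qquad g_i\in G(R[1/p]).$$
The pair $(D_R,\chi(p)D_R)$ is fixed by an Iwahori subgroup $I$, namely the preimage in $\cG(R)$ of a Borel subgroup which contains $T$ and stabilizes $D^0$. Apply the decomposition $G(R[1/p])=I\,N_G(T)(R[1/p])\,I$ of \cite{BT} to $g_1^{-1}g_2$. After changing the identification we get
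$$D_1=D_R,\quad D_1'=\chi(p)D_R,\quad D_2=\nu(p)D_R,\quad D_2'=(\nu+w\chi)(p)D_R$$
for some $\nu\in X_*(T)$ and $w\in\Omega$.

In these coordinates write $\nabla_\partial=\partial+\theta(\partial)$ and $\mathsf F=b\varphi$, with $\theta(\partial)\in\Lie G\otimes R[1/p]$ and $b\in G(R[1/p])$. Since $T$ is split, all four lattices are defined over $\ZZ_p$. In particular $bD_i'=pD_i$. Put
$$u=p^{-1}b\chi(p),\qquad\nu'=\nu+w\chi-\chi.$$
Then $u\in\cG(R)$ and $u\nu'(p)D_R=\nu(p)D_R$. By the Cartan decomposition, $\nu'\in\Omega\nu$.

\emph{Step 2: counting roots.} Let $\fh\subset\Lie G\otimes R[1/p]$ be the lattice of elements which preserve $D_1$ and $D_2$. Define $\fh'$ likewise with $D_1'$ and $D_2'$. Consider
\begin{equation}
\label{KS}
\theta:\Der(R)\longrightarrow\fh/(\fh\cap\fh').
\end{equation}
If $\partial$ is in the kernel, then $\nabla_\partial$ preserves both Hodge filtrations modulo $p$. So the Kodaira--Spencer classes of $A_1$ and $A_2$ along $\partial$ vanish. As $\Spec\kappa\to\cA_{J'}\times\cA_{J'}$ is formally unramified, this forces $\partial\equiv0\bmod p$. Hence the target of \eqref{KS} has length $l\geq d$, and \eqref{KS} is surjective if $l=d$.

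The lattices $\fh$ and $\fh'$ are the direct sums of $\Lie T_R$ and the root lattices $p^{m_\alpha}\fg_\alpha$, respectively $p^{m'_\alpha}\fg_\alpha$, where
$$m_\alpha=\max(0,\alpha(\nu)),\qquad m'_\alpha=\alpha(\chi)+\max(0,\alpha(\nu')).$$
Since $\nu'\in\Omega\nu$ we have $\sum m_\alpha=\sum m'_\alpha$, and therefore $2l=\sum_\alpha|m'_\alpha-m_\alpha|$. For a suitable choice of sign, each pair $\pm\alpha$ falls under one of two cases.
\begin{itemize}
\item If $\alpha(\nu)\geq0$ and $\alpha(\nu')\geq0$, the pair contributes $|\alpha(w\chi)|+|\alpha(\chi)|$.
\item If $\alpha(\nu)>0>\alpha(\nu')$, then necessarily $\alpha(\nu)=\alpha(\chi)=1$ and $\alpha(\nu')=\alpha(w\chi)=-1$. The pair contributes $0$, whereas $|\alpha(w\chi)|+|\alpha(\chi)|=2$.
\end{itemize}
Summing over the pairs gives
$$l=d-\#\{\alpha:\alpha(\nu)>0>\alpha(\nu')\}.$$
It follows that $l=d$ and that no root separates $\nu$ from $\nu'$. These cocharacters therefore lie in a common closed Weyl chamber, and being conjugate they are equal. Thus \eqref{KS} is surjective, and $u$ preserves both $D_1$ and $D_2$.

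\emph{Step 3: ordinariness.} We now work in $D_1/p=D_\kappa$. Its Hodge filtration is $D^0_\kappa$, and the image of $\mathsf F$ spans $uD^1_\kappa$. So $A_1$ is ordinary if $uD_\kappa^1\cap D_\kappa^0=0$.

Both $u$ and $\theta(\partial)$ preserve $D_R$ and $\nu(p)D_R$. Modulo $p$ they are therefore block triangular for the grading by $\nu$. Let $u_0$ and $\theta_0(\partial)$ be their diagonal parts. These lie in the centralizer $Z$ of $\nu$ in $\cG_\kappa$ and in its Lie algebra $\fz$. The stabilizers $Q_0,Q_1\subset Z$ of $D_\kappa^0,D_\kappa^1$ are opposite parabolic subgroups defined over $\FF_p$. Call their Lie algebras $\fq_0,\fq_1$.

The subspace $uD_\kappa^1$ is horizontal, so $u^{-1}\partial u+u^{-1}\theta(\partial)u$ preserves $D_\kappa^1$. Taking diagonal parts gives
$$\theta_0(\partial)+(\partial u_0)u_0^{-1}\in u_0\fq_1u_0^{-1}.$$
By the Bruhat decomposition, $u_0=q_0vq_1$ with $q_i\in Q_i(\kappa)$ and $v$ defined over $\FF_p$. The Leibniz rule shows that $(\partial u_0)u_0^{-1}$ lies in $\fq_0+u_0\fq_1u_0^{-1}$, and hence so does $\theta_0(\partial)$.

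On the other hand, $\fz/\fq_0$ is spanned by the root spaces with $\alpha(\nu)=0$ and $\alpha(\chi)=1$. For these roots $m_\alpha=0$ and $m'_\alpha=1$. So $\fz/\fq_0$ is a quotient of the target of \eqref{KS}, and $\theta_0$ maps onto it. We conclude that
$$\fq_0+u_0\fq_1u_0^{-1}=\fz.$$
The double coset $Q_0u_0Q_1$ is then open, so it is $Q_0Q_1$, and $u_0D_\kappa^1\cap D_\kappa^0=0$. Looking at leading terms for the grading by $\nu$, we get $uD_\kappa^1\cap D_\kappa^0=0$. Thus $A_1$ is ordinary, and so is the isogenous $A_2$.

Finally, let $k_1\subset\bar\kappa$ be the algebraic closure of the residue field of the first projection of $\zeta$. Over $k_1$ we have $A_1[p^j]\cong\mu_{p^j}^n\times(\ZZ/p^j)^n$, so all its subgroup schemes over $\bar\kappa$ are defined over $k_1$. Hence $A_2\otimes\bar\kappa$ is defined over $k_1$, and with it its polarization and level structure. As $\Mbar_p$ is finite over $\cA_{J'}\otimes\FF_p$, this gives $k_1=\bar\kappa$. The same argument applies to the second projection.
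\end{proof}

\appendix
\section{Correspondences and their specialization}

We recall the definitions of \cite{Bu}, and the two standard facts used above.

The group $C(\Mbar_p,\Mbar_p)$ consists of the $d$-cycles on $\Mbar_p\times\Mbar_p$ whose support is proper over both factors. One obtains $C_{rat}(\Mbar_p,\Mbar_p)$ by dividing out the cycles which are rationally trivial on some closed subset that is proper over both factors. The product is
$$C.D=p_{13*}\Delta^!(C\times D),$$
where $\Delta^!$ is the refined Gysin map of the diagonal in the two middle factors.

Products with $\Gamma_p$ are given by $C.\Gamma_p=(1\times\Phi)_*C$ and $\Gamma_p.C=(\Phi\times1)^*C$, see \cite[16.1]{Fu}. These two cycles are equal, since the injective map $(\Phi\times1)_*$ sends both to $p^dC$. So it does not matter on which side $\Gamma_p$ is substituted into a polynomial.

The group $C(\cM_p,\cM_p)$ consists of the $d$-cycles on $M\times M$ for which the closure of the support is proper over both factors $\cM_p$. The map $\sigma$ sends a prime cycle to the cycle of the special fiber of its closure. On Chow groups, specialization commutes with exterior products, proper push-forward and $\Delta^!$ \cite[6.2, 6.4, 20.1--20.3]{Fu}. Let $\cC,\cD$ be the closures of the supports of $C,D\in C(\cM_p,\cM_p)$, and put $\cY=p_{13}(\cC\times_{\cM_p}\cD)$. It follows that $\sigma(C.D)=\sigma(C).\sigma(D)$ in the Chow group of $\cY\otimes\FF_p$. As $\cY$ is proper over both factors, this equation holds in $C_{rat}(\Mbar_p,\Mbar_p)$.

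\end{document}
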